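\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Anticipating tipping in spatiotemporal systems with calibrated windows of optimal width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reservoir computers fed with snapshots reduced by non-negative matrix factorization (NMF) have recently been reported to anticipate tipping in noisy spatiotemporal systems. The evidence is numerical, and it has not been known how narrow a reliable prediction window can be. We answer this question in the large-system limit, for lattices of $N$ cells whose local rule and noise amplitude are unknown smooth functions and whose drift is affine in a changing parameter. We construct a local reservoir computer that is trained by linear regression on one pre-tipping record. We prove that it yields a window of width proportional to $N^{-1/2}$ that contains the actual tipping time with any prescribed limiting probability. It predicts the mean field after tipping at the same rate. No forecaster can improve on its accuracy in the local minimax sense, even by a constant factor. We also prove that, for generic rules, every forecaster that sees only the rank-one NMF profiles needs a window of order at least $N^{-1/4}$.
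\end{abstract}

\maketitle

\section{Introduction}

Lakes, drylands and sea ice can shift abruptly from one state to another while the conditions around them change slowly~\cite{Scheffer}. Growing fluctuations and changing spatial patterns may warn that such a shift is near~\cite{Kefi}. An intervention, however, requires a date and an honest error bar, and both must be obtained without the governing equations.

One route is to extrapolate the local form of the dynamics near a bifurcation. This has been done by fitting a normal form~\cite{Ditlevsen}, by tracking the variance~\cite{Masuda} or the geometry of the fluctuations~\cite{Chang}, and by turning trends into finite-horizon forecasts~\cite{DuPlessis}. The resulting dates can be very sensitive to the modeling assumptions~\cite{BenYami}. Another route is to learn a surrogate of the system. Reservoir computers with a parameter channel have predicted crises~\cite{Kong} and noisy transitions between steady states~\cite{Panahi}, and reservoirs have recently been combined with stability measures for earlier prediction~\cite{Li}.

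Deb, Zhai, Haile and Lai~\cite{Deb} extended the second route to noisy spatial fields. They compress each $n\times n$ snapshot to $n$ numbers by rank-one non-negative matrix factorization (NMF) and pass these to a reservoir. In their main example, $81$--$86\%$ of the reservoir realizations fall in a window placed around the known tipping point. The method has no error guarantee and does not follow the system past the transition. Its accuracy also declines when the training record becomes long, an effect that they leave open. Can a trustworthy window be computed from the pre-tipping data alone, and how narrow can it be?

In this paper, we answer both questions for large lattices with $N=n^2$ cells. We give a forecaster whose window has the prescribed limiting coverage and a width of order $N^{-1/2}$ (Theorem~\ref{thm:upper}). We show that its constant is optimal among all forecasters (Theorem~\ref{thm:lower}). We then show that no learner can do better than order $N^{-1/4}$ from the NMF profiles (Theorem~\ref{thm:nmf}). The mechanism is that noise carries a small fraction of the cells into every local configuration before the field as a whole tips. A local learner can read the future dynamics from these cells, whereas the NMF profile averages them away.

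Several ingredients are borrowed. Local predictors go back to Refs.~\cite{Parlitz,Pathak}. Polynomial hidden layers are known as next-generation reservoir computing~\cite{Gauthier}, and have been used with spatial weight sharing~\cite{Barbosa} and with a parameter channel~\cite{Koglmayr}. Series regression for smooth functionals is due to Newey~\cite{Newey}, among others, and our lower bound follows the H\'ajek--Le Cam method~\cite{vdV}. Analogous efficiency results hold for off-policy evaluation in reinforcement learning~\cite{Duan,Hao}. The closest rigorous work is that of Gaudlitz~\cite{Gaudlitz} and of Altmeyer and Gaudlitz~\cite{AG}, who use spatial averaging to estimate the reaction function of a stochastic partial differential equation. The latter obtain efficient inference for its linear functionals, in an autonomous equation with known diffusion and noise. To our knowledge, calibrated and optimal prediction of the realized tipping time, and the limitation of NMF, are new. All our results are analytical, and we report no simulations.

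\section{Results}

We first describe the forecaster and its guarantee. We then identify what limits the width of any window, and finally compare with NMF-based prediction. The proofs are in Methods.

\subsection{Predicting tipping with a calibrated window}

Consider a field $v_t(x)$, $t=0,\dots,T_f$, on a periodic $n\times n$ lattice. Fix a stencil of $k$ cells that contains its center, and a compact interval $K$, the physical range of the field. Let $z_t(x)\in K^k$ list the values of $v_t$ on the stencil centered at $x$, each clipped to $K$. The dynamics are
\begin{equation}\label{eq:model}
v_{t+1}(x)=a(z)+c_t\,b(z)+\sqrt{s(z)}\,\xi_t(x),\qquad z=z_t(x).
\end{equation}
The $\xi_t(x)$ are independent standard normal variables. The initial values are bounded, independent, identically distributed and independent of the noise. The parameter $c_t$ is known and strictly monotone. The \emph{rule} $\theta=(a,b,s)$ is unknown. We assume only that it is $C^\infty$ on $K^k$ and that $s>0$.

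Equation~\eqref{eq:model} includes the explicit finite-difference scheme for
\begin{equation}\label{eq:rd}
\partial_t v=f_0(v)+c\,f_1(v)+D\nabla^2v+g(v)\,\xi,
\end{equation}
with the field clipped to $K$ before each step and $g\neq0$ on $K$. For $K\subset(0,\infty)$, both reaction--diffusion benchmarks of Ref.~\cite{Deb} are of this type. They have $f_1=v^2/(1+v^2)$ for turbidity and $f_1=-v^2/(1+v^2)$ for grazing.

Let $M_t=N^{-1}\sum_xv_t(x)$, interpolated linearly between steps. The tipping time $\tau$ is the first time at which $M_t$ reaches a level $\ell$ separating the two regimes, with $\tau=T_f$ if it never does. Downward transitions are symmetric. This $\tau$ is the random time at which the observed system tips, so it includes any advance due to noise and any delay due to the ramp.

The training record is $v_0,\dots,v_T$ with $T\ge3$. We let $N\to\infty$ with everything else fixed. The expectations $m_t=\E M_t$ do not depend on $n$ once $n$ is large. We assume that tipping occurs after training: for some $j$ with $T<j<T_f$,
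\begin{equation}\label{eq:cross}
m_t<\ell\ \ (t\le j),\qquad m_{j+1}>\ell .
\end{equation}
Put $\kappa=m_{j+1}-m_j$, $\lambda=(\ell-m_j)/\kappa$ and $\tau_\infty=j+\lambda$.

The hidden layer is a basis of the space $\cP$ of polynomials on $K^k$ of degree at most $p$ in each variable. Its size is $J=(p+1)^k$, and we take $p\asymp N^\nu$ with any fixed $0<\nu\le1/(8k)$. All cells share one readout. The forecaster has three steps.
\begin{enumerate}
\item \emph{Pilot.} Regress $v_{t+1}(x)$ on $P(z_t(x))$ and $c_tP(z_t(x))$, $P\in\cP$, by least squares over all cells and all $t<T$. Regress the squared residuals on $\cP$ to obtain $\tilde s$.
\item \emph{Readout.} Repeat the two regressions, with the same responses and with weights $1/\tilde s$ and $1/(2\tilde s^2)$, respectively. This gives $\hat\theta\in\cP^3$. Let $\mathbb G$ be the block-diagonal matrix formed by the two weighted Gram matrices.
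\item \emph{Closed loop.} Draw a rule $\theta^*$ whose coefficients are normal with mean those of $\hat\theta$ and covariance $\mathbb G^{-1}$. Iterate Eq.~\eqref{eq:model} with $\theta^*$ and fresh noise, starting from the observed $v_T$, and record the tipping time $\tau^*$.
\end{enumerate}
The forecast $\hat\tau$ is the median of $\tau^*$ given the data. The window $I_q$ is its central interval of probability $q\in(0,1)$. Any ensemble whose size tends to infinity gives the same limits below. If a Gram matrix is singular or a fitted variance is not positive, the output is arbitrary. This event has vanishing probability.

Two variances determine the width. For a smooth perturbation $h=(\alpha,\beta,\gamma)$ of the rule, the score of the transition at $(t,x)$ is
\[
S_{t,x}(h)=\frac{\alpha(z)+c_t\beta(z)}{\sqrt{s(z)}}\,\xi_t(x)+\frac{\gamma(z)}{2s(z)}\big(\xi_t(x)^2-1\big),\qquad z=z_t(x).
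\]
With $v^\circ=(1-\lambda)v_j+\lambda v_{j+1}$, define
\begin{gather}
\|h\|_I^2=\sum_{t<T}\E S_{t,0}(h)^2,\qquad
L(h)=-\frac1\kappa\sum_{t\ge T}\sum_x\E\big[v^\circ(0)S_{t,x}(h)\big],\label{eq:L}\\
\Sigma_0^2=\frac1{\kappa^2}\sum_x\E\,\mathrm{Cov}\big(v^\circ(0),v^\circ(x)\mid v_T\big),\qquad
\Sigma_1=\sup_{h\ne0}\frac{|L(h)|}{\|h\|_I},\qquad \Sigma^2=\Sigma_0^2+\Sigma_1^2 .\label{eq:Sigma}
\end{gather}
These sums have boundedly many nonzero terms and do not depend on $n$ for large $n$. Here $\|h\|_I^2$ is the Fisher information per cell in the record, and $L(h)$ is the response of the tipping time to a change of the future rule. The term $\Sigma_0$ comes from future noise and would remain if the equations were known. The term $\Sigma_1$ is the cost of learning them. We write $\Phi$ for the standard normal distribution function.

\begin{theorem}\label{thm:upper}
Let the true rule be $\theta$, or more generally $\theta+\varepsilon_Nh$ with $h$ smooth and $\varepsilon_N\to0$. Then $0<\Sigma<\infty$, and
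\[
\sqrt N(\hat\tau-\tau)\Rightarrow\cN(0,\Sigma^2),\qquad
\Prob(\tau\in I_q)\to q,\qquad
\sqrt N\,|I_q|\xrightarrow{\Prob}2\Sigma\,\Phi^{-1}\Big(\frac{1+q}2\Big).
\]
The same statements hold for the ensemble forecast of $M_t$ at every $T<t\le T_f$, including times after tipping, with $v^\circ$ replaced by $v_t$ and $-\kappa$ by $1$ in Eqs.~\eqref{eq:L} and \eqref{eq:Sigma}.
\end{theorem}

In particular, the success rate in any fixed window around $\tau$ tends to $100\%$. The statement about $M_t$ does not use Eq.~\eqref{eq:cross}, and this has two consequences. If $m_t$ stays below $\ell$, the probability of a false alarm tends to zero. Also, tipping may instead be defined by minimizing a continuous change-point criterion over finitely many candidate times, as in Ref.~\cite{Deb}. The ensemble then recovers that time exactly with probability tending to one, provided that the minimizer for the curve $(m_t)$ is unique.

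\subsection{Optimality and the factors that set the width}

A \emph{forecaster} is any measurable function of the record and of independent random numbers. One that simply guesses a fixed rule does well at that rule, so accuracy must be compared over a small neighborhood.

\begin{theorem}\label{thm:lower}
For every $w,\eta>0$ there are a polynomial perturbation $h$ and a number $R$ such that every sequence of forecasters $\check\tau$ satisfies
\[
\limsup_{N\to\infty}\ \inf_{|r|\le R}\ \Prob_{\theta+rh/\sqrt N}\Big(|\check\tau-\tau|\le\frac w{\sqrt N}\Big)\le2\Phi\Big(\frac w\Sigma\Big)-1+\eta .
\]
\end{theorem}

By Theorem~\ref{thm:upper}, the success probability of $\hat\tau$ tends to $2\Phi(w/\Sigma)-1$ uniformly on the same neighborhood. The two theorems therefore determine the best attainable success rate exactly.

The learning cost has a closed form. Let $\mu$ be the $k$-fold product of Lebesgue measure on $K$ with unit masses added at its endpoints. Let $p_t$ be the $\mu$-density of $z_t(0)$, using the absolutely continuous part when $t=0$, and let $\bar p=\sum_{t<T}p_t$. Let $\bar c(z)$ and $V(z)$ be the mean and variance of the training values $c_t$ under the weights $p_t(z)/\bar p(z)$. Write the time-$t$ term of $L(h)$ as $\int[\chi_t(\alpha+c_t\beta)+\chi_t'\gamma]\,d\mu$. Then
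\begin{equation}\label{eq:explicit}
\Sigma_1^2=\int\frac{s}{\bar p}\bigg[\Big(\sum_{t\ge T}\chi_t\Big)^2+\frac1V\Big(\sum_{t\ge T}(c_t-\bar c)\chi_t\Big)^2+2s\Big(\sum_{t\ge T}\chi_t'\Big)^2\bigg]d\mu .
\end{equation}
The factor $1/\bar p$ penalizes local states that matter for tipping but were rare during training. The middle term is the cost of extrapolating in the parameter.

For a given system, a longer record never widens the optimal window. Discarding early transitions removes nonnegative terms from $\|h\|_I^2$, so it cannot decrease $\Sigma_1$. At the other end, $\Sigma$ is nonincreasing in $T$ as long as $T<j$. To see this, apply Theorem~\ref{thm:lower} for the longer record to the forecaster that ignores the extra snapshots. In this setting, a loss of accuracy from added data must therefore come from the learner.

\subsection{Comparison with prediction from NMF-reduced data}

View $v_t$ as an $n\times n$ matrix. Let $W_t\in\mathbb R^n$ be the left factor of its best rank-one non-negative approximation, with the right factor scaled to unit length. Up to this choice of scale, $W_t$ is the reservoir input of Ref.~\cite{Deb}. Call a rule \emph{nondegenerate} if the differential of $\tau_\infty$ with respect to the rule is not a linear combination of the differentials of $m_1,\dots,m_T$. This means that the mean training curve does not already fix the tipping time to first order.

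\begin{theorem}\label{thm:nmf}
Let $\theta$ be nondegenerate, with $m_t>0$ for $1\le t\le T$. There is a smooth $h$ with the following property. For every sequence $w_N=o(N^{-1/4})$ there is a sequence $\varepsilon_N\to0$ such that all forecasters $\check\tau$ that see the field only through $W_0,\dots,W_T$ satisfy
\[
\Prob_\theta\big(|\check\tau-\tau|\le w_N\big)+\Prob_{\theta+\varepsilon_Nh}\big(|\check\tau-\tau|\le w_N\big)\le1+o(1).
\]
Among the rules satisfying Eq.~\eqref{eq:cross}, the nondegenerate ones contain an open dense set in the supremum norm. The same holds within the reaction--diffusion rules~\eqref{eq:rd}, and on that set $h$ can be chosen to change only the reaction term.
\end{theorem}

Take any tolerance with $N^{-1/2}\ll w_N\ll N^{-1/4}$. By Theorem~\ref{thm:upper}, our forecaster succeeds on both systems with probability tending to one. Any NMF-based forecaster fails on one of them at least half of the time in the limit, whatever its architecture, size or tuning. Accuracy $w$ thus costs of order $w^{-2}$ cells with local learning, and at least of order $w^{-4}$ cells after NMF.

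\section{Discussion}

We have determined the best possible accuracy for anticipating tipping in a large noisy lattice with an unknown local rule, and given a reservoir computer that attains it. Its window is computed from the pre-tipping record alone, and it has the same order as the window of a forecaster who knows the equations. Three issues deserve comment.

The first is the dependence on the parameter. Some restriction is necessary, because two rules that agree at all training values of $c$ generate identical data. Affinity enters the proofs of Theorems~\ref{thm:upper} and \ref{thm:lower} only through Lemma~\ref{lem:cover}. They therefore extend to any known finite set of functions of $c$ that are linearly independent on $c_1,\dots,c_{T-1}$. The forecaster is also invariant under affine changes of $c$. If $c$ is unobserved but drifts linearly, using time in its place changes nothing.

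The second is system size. The theorems are asymptotic in $N$ at a fixed horizon. With weak noise or a very early forecast, $\bar p$ in Eq.~\eqref{eq:explicit} can be tiny and the required lattice very large. Theorem~\ref{thm:lower} shows that the asymptotic cost $\Sigma_1$ cannot be reduced without more prior knowledge. Such knowledge is easy to use. If the form~\eqref{eq:rd} is known, one keeps only the Laplacian and polynomials in the central value, and the same proofs apply with the supremum in Eq.~\eqref{eq:Sigma} restricted to that class. We make no claim about the numerical success rate on a $40\times40$ grid.

The third is scope. We assume a homogeneous lattice, independent Gaussian forcing and exact observation of consecutive steps. The cellular automaton and the climate projections of Ref.~\cite{Deb} are not covered. We also do not claim that the rate $N^{-1/4}$ can be attained from NMF profiles; their true limit may be worse.

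\section{Methods}

\subsection{Locality and coverage of the state space}

Constants $C$ do not depend on $N$. Until the end of the proof of Theorem~\ref{thm:upper}, we write $\theta$ for the true rule even if it is $\theta+\varepsilon_Nh$, and evaluate all quantities at that rule. The constants are uniform along such a sequence.

Each $v_t(x)$ depends on boundedly many transitions, which form its \emph{cone}. A family $(Y_x)$ in which $Y_x$ depends only on initial values and noise within a fixed distance of $x$ has a dependency graph of bounded degree. Hence
\begin{equation}\label{eq:var}
\mathrm{Var}\Big(N^{-1}\sum_xY_x\Big)\le CN^{-1}\max_x\E Y_x^2 .
\end{equation}
For a centered family of this kind, Chen and Shao~\cite{ChenShao} bound the Kolmogorov distance between the standardized sum and the normal law by $CN\max_x\E|Y_x|^3/(\mathrm{Var}\sum_xY_x)^{3/2}$. Thus $N^{-1/2}\sum_xY_x$ is asymptotically normal if its variance converges and $\max_x\E|Y_x|^3=o(\sqrt N)$. Both facts also apply to the future conditionally on $v_T$. Clipping bounds all moments of future values uniformly in $v_T$.

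The density of the values in a cone is a finite product of Gaussian densities. Its logarithmic derivative with respect to the rule is the sum of the scores. Let $U$ be a future field value or a product of two such values. Differentiating twice under the integral gives
\begin{equation}\label{eq:taylor}
\E_{\theta+H}[U\mid v_T]=\E_\theta[U\mid v_T]+\sum_{t\ge T,\,x}\E_\theta[U S_{t,x}(H)\mid v_T]+O(\|H\|_\infty^2)
\end{equation}
for small $\|H\|_\infty$, uniformly in $v_T$. The linear term is $O(\|H\|_\infty)$. The same expansion holds unconditionally for all times, with the sum over $t\ge0$. In particular, $m_t$, $\kappa$, $\lambda$ and $\Sigma_0$ are continuous in the rule.

\begin{lemma}\label{lem:cover}
For smooth $h$ we have $\|h\|_{L^2(\mu)}\le C\|h\|_I\le C'\|h\|_\infty$ and $|L(h)|\le C\|h\|_{L^2(\mu)}$. For $h\in\cP^3$ we have $\|h\|_\infty\le CJ\|h\|_I$. Some $\theta^p\in\cP^3$ satisfies $\|\theta^p-\theta\|_\infty\le CN^{-2}$. The norm of $L$ on $(\cP^3,\|\cdot\|_I)$ converges to $\Sigma_1<\infty$.
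\end{lemma}

\begin{proof}
Given $v_{t-1}$, the values on a stencil are independent Gaussians. Their means are bounded, and their variances lie in a compact subset of $(0,\infty)$. Therefore $1/C\le p_t\le C$ for $t\ge1$. Now
\[
\|h\|_I^2=\sum_{t<T}\E\Big[\frac{(\alpha+c_t\beta)^2}{s}+\frac{\gamma^2}{2s^2}\Big](z_t(0)).
\]
The terms $t=1,2$ give the lower bound on $\|h\|_I$, since $c_1\neq c_2$. The upper bound is immediate. The bound on $L$ follows from the Cauchy--Schwarz inequality and $p_t\le C$.

The squares of the orthonormal Legendre polynomials of degree at most $p$ on $K$ sum to at most $(p+1)^2/|K|$. Taking tensor products gives $\|h\|_\infty\le CJ\|h\|_{L^2(\mu)}$ on $\cP^3$. By Jackson's theorem, the error of best uniform approximation of a $C^\infty$ function on a cube decays faster than every power of $p$. This gives $\theta^p$.

For a fixed rule, the norm of $L$ on $\cP^3$ increases to $\Sigma_1$, because polynomials are uniformly dense. Changing the rule by $O(\varepsilon_N)$ multiplies $s$ and each $p_t$, $t\ge1$, by $1+O(\varepsilon_N)$ uniformly, and leaves the law of $z_0$ unchanged. Differentiating the cone integrals and applying Cauchy--Schwarz shows that it changes $L(h)$ by $O(\varepsilon_N)\|h\|_{L^2(\mu)}$. The limit is therefore the same.
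\end{proof}

To obtain Eq.~\eqref{eq:explicit}, note that the $\mu$-density of $\|h\|_I^2$ is $\bar p\,\{[(\alpha+\bar c\beta)^2+V\beta^2]/s+\gamma^2/(2s^2)\}$. Maximize $2L(h)-\|h\|_I^2$ pointwise over $\alpha+\bar c\beta$, $\beta$ and $\gamma$, and take $h=0$ on any singular part of the law of $z_0$. This is legitimate because smooth functions are dense in $L^2$ of every finite Borel measure on $K^k$.

\subsection{Accuracy of the readout}

Let $(\phi_l)$ be an orthonormal basis of $(\cP^3,\|\cdot\|_I)$ that respects the two regression blocks. Put $Z(h)=N^{-1/2}\sum_{t<T,\,x}S_{t,x}(h)$. Distinct scores are uncorrelated, so $\E Z(h)^2=\|h\|_I^2$.

\begin{lemma}\label{lem:fit}
In this basis, $\mathbb G/N$ tends to the identity in operator norm, in probability. Moreover,
\[
\Big\|\hat\theta-\theta^p-N^{-1/2}\sum_lZ(\phi_l)\phi_l\Big\|_I=o_\Prob(N^{-1/2}).
\]
\end{lemma}

\begin{proof}
Write $\langle\cdot\rangle=N^{-1}\sum_{t<T,\,x}$. Each of the four regressions has an ideal weight $\omega\in\{1,1/s,1/(2s^2)\}$. Let $\phi$ be its vector of features, normalized so that $\E\langle\omega\phi\phi^\top\rangle$ is the identity. By Lemma~\ref{lem:cover}, $|\phi|\le CJ$, and $\phi$ has at most $2J$ entries. Let $\epsilon$ stand for $\xi$ or $\xi^2-1$, let $f$ be a fixed bounded function of $z$, and let $\phi'$ be the feature vector of any of the regressions. Equation~\eqref{eq:var} and the orthogonality of the noise terms give
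\begin{equation}\label{eq:three}
\|\langle\omega\phi\phi^\top\rangle-\mathrm{Id}\|=O_\Prob\Big(\frac{J^3}{\sqrt N}\Big),\qquad
|\langle f\epsilon\phi\rangle|=O_\Prob\Big(\sqrt{\frac JN}\Big),\qquad
\|\langle f\epsilon\phi\phi'^\top\rangle\|=O_\Prob\Big(\frac{J^3}{\sqrt N}\Big).
\end{equation}
For the two matrix bounds, sum the entrywise variances, each at most $CJ^4/N$.

Call a possibly data-dependent function $u$ \emph{small} if, up to a uniform error $O(N^{-2})$, it is a combination of features with coefficient norm $O_\Prob(\sqrt{J/N})$. Then $\|u\|_\infty=O_\Prob(J^{3/2}N^{-1/2})$. Put $\Delta=J^{7/2}/N$, which is $o(N^{-1/2})$ because $J=O(N^{1/8})$. Two kinds of terms are $O_\Prob(\Delta)$:
\begin{itemize}
\item[(a)] $\langle f\epsilon u\phi\rangle$ with $u$ small, by the third bound in Eq.~\eqref{eq:three};
\item[(b)] $\langle y\phi\rangle$ with $|y|\le C(1+\xi^2)\|u\|_\infty^2$ and $u$ small, by Cauchy--Schwarz and the first bound.
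\end{itemize}

The normal equations and the first two bounds show that the error $u$ of the pilot mean is small. The squared residual equals
\[
s+s(\xi^2-1)-2\sqrt s\,\xi u+u^2 .
\]
Its last two terms contribute terms of kinds (a) and (b), so $\tilde s-s$ is small as well. The fitted weights are $\omega+(d\omega/ds)(\tilde s-s)+O(\|\tilde s-s\|_\infty^2)$. Replacing $\omega$ by them leaves the first bound in Eq.~\eqref{eq:three} valid, which proves the claim about $\mathbb G$. It changes the right-hand sides of the centered normal equations only by terms of kinds (a) and (b).

These right-hand sides are therefore $\langle\phi\,\xi/\sqrt s\rangle+O_\Prob(\Delta)$ and $\langle\phi\,(\xi^2-1)/(2s)\rangle+O_\Prob(\Delta)$. Their leading parts are the numbers $N^{-1/2}Z(\phi_l)$. Inverting $\mathbb G/N$ adds an error $O_\Prob(J^3N^{-1/2}\sqrt{J/N})=O_\Prob(\Delta)$.
\end{proof}

\subsection{Response of the closed loop}

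Let $M^\circ=(1-\lambda)M_j+\lambda M_{j+1}$, and define $\bar\tau=\tau_\infty-(\E_\theta[M^\circ\mid v_T]-\ell)/\kappa$.

\begin{lemma}\label{lem:loop}
Let $H$ be independent of the future noise. Suppose that $H$ is uniformly within $O(N^{-2})$ of an element of $\cP^3$ with norm $O_\Prob(\sqrt{J/N})$, and that $\sqrt NL(H)=O_\Prob(1)$. Continue the lattice from $v_T$ with the rule $\theta+H$, and let $\tau^H$ be its tipping time. Given the record and $H$, the law of
\[
\sqrt N\,\big(\tau^H-\bar\tau-L(H)\big)
\]
converges weakly, in probability, to $\cN(0,\Sigma_0^2)$. Moreover, $\Sigma_0>0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cover}, $\|H\|_\infty^2=O_\Prob(J^3/N)=o_\Prob(N^{-1/2})$. Averaging Eq.~\eqref{eq:taylor} over the cells gives
\[
\E_{\theta+H}[M^\circ\mid v_T]=\E_\theta[M^\circ\mid v_T]-\kappa L^N(H)+o_\Prob(N^{-1/2}).
\]
Here $L^N$ is linear, $|L^N(h)|\le C\|h\|_\infty$, and $\E L^N(h)=L(h)$ for fixed $h$. Each $L^N(\phi_l)$ is a spatial average of local terms with bounded second moments. By Eq.~\eqref{eq:var}, $\sum_l|L^N(\phi_l)-L(\phi_l)|^2=O_\Prob(J/N)$. Hence $L^N(H)-L(H)=O_\Prob(J/N)$, even though $H$ may depend on the data.

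Next, $N\,\mathrm{Var}(M^\circ\mid v_T,H)$ is a spatial average of bounded sums of conditional covariances. It differs from its value at $H=0$ by $O(\|H\|_\infty)$, and that value tends to $\kappa^2\Sigma_0^2$ by Eq.~\eqref{eq:var}. The noise of the last step alone gives $\kappa^2\Sigma_0^2\ge\lambda^2\min s>0$. The central limit theorem now applies conditionally to $M^\circ$.

Equations~\eqref{eq:var} and \eqref{eq:taylor} also give $M_t-m_t\to0$ in probability for every $t$. With probability tending to one, the first crossing thus lies in $(j,j+1)$, and then exactly
\[
\tau^H-\tau_\infty=\frac{\ell-M^\circ}{M_{j+1}-M_j}.
\]
The numerator is $O_\Prob(N^{-1/2})$, because $\E_\theta M^\circ=\ell$ and $L(H)=O_\Prob(N^{-1/2})$. The denominator is $\kappa+o_\Prob(1)$. Substituting the expansion of the conditional mean proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

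Let $h_N=\sum_lL(\phi_l)\phi_l$. By Lemma~\ref{lem:cover}, $\|h_N\|_I\to\Sigma_1$ and $\|h_N\|_\infty\le CJ$. By Lemma~\ref{lem:fit},
\[
B_N:=\sqrt NL(\hat\theta-\theta)=Z(h_N)+o_\Prob(1).
\]
The summands of $Z(h_N)$ have third moments $O(J^3)=o(\sqrt N)$, so $B_N\Rightarrow\cN(0,\Sigma_1^2)$. Given the record, $\sqrt NL(\theta^*-\hat\theta)$ is centered normal, and its variance tends to $\Sigma_1^2$ by the statement about $\mathbb G$.

The perturbation $H=\theta^*-\theta$ satisfies the hypotheses of Lemma~\ref{lem:loop}. Given the record, $\sqrt N(\tau^*-\bar\tau)-B_N$ therefore converges in law to $\cN(0,\Sigma^2)$, in probability. The $u$-quantile of the ensemble is thus
\[
\bar\tau+N^{-1/2}\big[B_N+\Sigma\,\Phi^{-1}(u)+o_\Prob(1)\big].
\]
Lemma~\ref{lem:loop} with $H=0$ shows that $\sqrt N(\tau-\bar\tau)$ tends to $\cN(0,\Sigma_0^2)$ given the record. It is therefore asymptotically independent of $B_N$. The three limits follow. For $M_t$, use the same argument and omit the last paragraph of the proof of Lemma~\ref{lem:loop}. \qed

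\subsection{Proof of Theorem~\ref{thm:lower}}

Fix a polynomial $h$ with $\|h\|_I=1$. Write $\Prob_r$ for the law under $\theta+rh/\sqrt N$, and $Z=Z(h)$. A second-order expansion of the Gaussian log-densities and Eq.~\eqref{eq:var} show that the likelihood ratio $\Lambda_r$ of the record satisfies
\[
\log\Lambda_r=rZ-r^2/2+o_{\Prob_0}(1),\qquad Z\Rightarrow\cN(0,1).
\]
The limit of $\Lambda_r$ has mean one. Hence $\Lambda_r$ is uniformly integrable, $\Prob_r$ is contiguous to $\Prob_0$ on the record, and $Z\Rightarrow\cN(r,1)$ under $\Prob_r$.

Let $\xi$ be an independent standard normal variable. Put $Y=\sqrt N(\check\tau-\bar\tau)$, with $\bar\tau$ computed at $\theta$, and $\psi(y)=\Prob(|y-\Sigma_0\xi|\le w)$. By contiguity and Lemma~\ref{lem:loop} with $H=rh/\sqrt N$, the success probability is
\[
P_N(r)=\E_0\big[\Lambda_r\,\psi(Y-rL(h))\big]+o(1).
\]
Let $\pi$ be the $\cN(0,A^2)$ density. Let $f$ be continuous and compactly supported, with $0\le f\le1$ and $f=1$ on $[-B,B]$, where $B>R$. Dominated convergence in $r$ gives
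\[
\limsup_N\int_{-R}^R\pi P_N\,dr\le\limsup_N\E_0\Big[f(Z)\int_{\mathbb R}\pi(r)e^{rZ-r^2/2}\psi(Y-rL(h))\,dr\Big]+\Prob(|\xi|>B-R).
\]
As a function of $r$, $\pi(r)e^{rZ-r^2/2}$ is a normal density of variance $A^2/(1+A^2)$ times a factor $\mathfrak m(Z)$, and $\E\,\mathfrak m(\xi)=1$. An interval of given length has the largest normal probability when it is centered at the mean. Whatever $Y$ is, the inner integral is therefore at most
\[
\mathfrak m(Z)\big[2\Phi(w/\Sigma_A)-1\big],\qquad \Sigma_A^2=\Sigma_0^2+\frac{A^2L(h)^2}{1+A^2}.
\]
Since $f\mathfrak m$ is bounded and continuous, $\limsup_N\E_0[f(Z)\mathfrak m(Z)]\le1$. Letting $B\to\infty$ yields
\[
\limsup_N\inf_{|r|\le R}P_N(r)\le\frac{2\Phi(w/\Sigma_A)-1}{\int_{-R}^R\pi\,dr}.
\]
Choose $h$ with $|L(h)|$ close to $\Sigma_1$, then $A$ large, and then $R$ large. \qed

\subsection{Proof of Theorem~\ref{thm:nmf}}

We couple two lattices with different tipping times so that their NMF profiles coincide exactly. Let $e=n^{-1/2}(1,\dots,1)^\top$. Write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. For a matrix $X$, let $W(X)$ be its top singular value times its top left singular vector, with the sign chosen so that $e^\top W(X)>0$.

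\begin{lemma}\label{lem:svd}
Fix $m>0$. There are $c_*,C>0$, independent of $n$, such that $W$ is smooth on the ball $\|X-mn\,ee^\top\|\le c_*n$ and satisfies there
\[
|DW[d]|\le C\|d\|,\qquad |D^2W[d,d']|\le C\|d\|\,\|d'\|/n .
\]
At the center of the ball, $DW[d]=de$.
\end{lemma}

\begin{proof}
By homogeneity, rescale the center to $ee^\top$. For complex $X$ in a ball of small absolute radius, let $\Pi$ be the Riesz projector of $XX^\top$ for the circle of radius $1/2$ about $1$. The expression $(e^\top XX^\top\Pi e)^{1/2}\,\Pi e/(e^\top\Pi e)$ is holomorphic, is bounded independently of $n$, and equals $W(X)$ for real $X$. Cauchy's estimates give both bounds. Finally, $W=Xy$ with $y$ the unit right singular vector. At the center, $y=e$ and $e^\top Dy=0$, so $DW[d]=de$.
\end{proof}

The next lemma is a standard Gaussian change of variables.

\begin{lemma}\label{lem:gauss}
Let $\zeta$ be standard normal in $\mathbb R^n$. Let $\rho:\mathbb R^n\to\mathbb R^n$ satisfy $|\rho|\le\eta\le1/2$ and have Lipschitz constant at most $\eta/\sqrt n$. Then the laws of $\zeta+\rho(\zeta)$ and $\zeta$ are within $\eta$ in total variation.
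\end{lemma}

\begin{proof}
The map $\mathrm{id}+\rho$ is a bi-Lipschitz bijection. After Gaussian integration by parts, the relative entropy is
\[
\E\big[|\rho|^2/2+\mathrm{tr}\,D\rho-\log\det(\mathrm{Id}+D\rho)\big]\le\eta^2/2+n\,\E\|D\rho\|^2\le3\eta^2/2 .
\]
Pinsker's inequality finishes the proof.
\end{proof}

\emph{Step 1: NMF is the top singular pair.} Fix $1\le t\le T$. Color the cells with boundedly many colors so that cells of one color have independent values. Lata{\l}a's inequality~\cite{Latala} implies that an $n\times n$ matrix with independent centered entries and bounded fourth moments has expected norm $O(\sqrt n)$. Applying it to each color gives
\begin{equation}\label{eq:op}
\|v_t-m_tn\,ee^\top\|=O_\Prob(\sqrt n).
\end{equation}
By Lemma~\ref{lem:svd} applied to the transpose, the right singular vector satisfies $|y-e|=O_\Prob(n^{-1/2})$. Fourth moments and a union bound show that, with probability tending to one, every row has mean at least $m_t/2$ and length $O(\sqrt n)$. Every entry of $v_ty$ is then at least $m_t\sqrt n/2-O_\Prob(1)>0$. The same applies to columns. The best rank-one approximation thus has positive factors, and $W_t=W(v_t)$ with probability tending to one. This also holds along rules converging to $\theta$.

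\emph{Step 2: the two rules.} By nondegeneracy, there is an $h$ with $Dm_t[h]=0$ for $1\le t\le T$ and $D\tau_\infty[h]\neq0$. Put $\varepsilon=\delta/\sqrt n=\delta N^{-1/4}$, where $\delta\to0$ so slowly that $\varepsilon\gg\max(w_N,N^{-1/2})$. Let $\theta'=\theta+\varepsilon h$. The two values of $\tau_\infty$ differ by order $\varepsilon$. Under each rule, $\tau=\tau_\infty+O_\Prob(N^{-1/2})$ by Eq.~\eqref{eq:var}. Up to vanishing probabilities, success under the two rules therefore requires $\check\tau$ to lie in disjoint sets. It remains to couple the two records so that all their profiles agree with probability tending to one.

Let $X_t$ and $Y_t$ be the lattices with rules $\theta$ and $\theta'$, driven by the same initial state and noise. The rules are Lipschitz. By induction, $d=Y_t-X_t$ is a stationary field of finite range with $\E|d(x)|^4\le C\varepsilon^4$. The choice of $h$ gives $\E d(x)=O(\varepsilon^2)$. Hence $\E\|d\|_F^2\le Cn^2\varepsilon^2$ and $\E|de|^2\le C(n\varepsilon^2+n^2\varepsilon^4)$, that is,
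\begin{equation}\label{eq:sync}
\|Y_t-X_t\|_F=O_\Prob(\delta\sqrt n),\qquad |(Y_t-X_t)e|=O_\Prob(\delta).
\end{equation}
Let $G$ and $G^Y$ be the matrices of noise amplitudes that generate $X_t$ and $Y_t$. Let $\|\cdot\|_{\rm row}$ denote the largest root mean square of a row. In each row, the average of $(G^Y-G)^2/\varepsilon^2$ has bounded mean and variance $O(1/n)$. Chebyshev's inequality and a union bound give
\begin{equation}\label{eq:rows}
\|G^Y-G\|_{\rm row}=O_\Prob(\delta/\sqrt n).
\end{equation}

\emph{Step 3: the inductive setup.} We construct a third lattice $X'_t$ with rule $\theta'$ and $X_0'=X_0$, such that
\begin{equation}\label{eq:ind}
\Prob\big(W(X'_t)=W(X_t)\big)\to1,\qquad\|X'_t-Y_t\|_F=O_\Prob(\delta).
\end{equation}
Suppose that this has been done up to time $t-1$. Split the next noise matrix as $\xi=\Xi+\zeta e^\top$ with $\zeta=\xi e$. Then $\zeta$ is standard normal in $\mathbb R^n$ and independent of $\Xi$. Given the past and $\Xi$, the next snapshot is the affine function
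\[
X(\zeta)=X(0)+\mathcal B\zeta,\qquad \mathcal B\zeta=\mathrm{diag}(\zeta)\,G/\sqrt n .
\]
Here $\|\mathcal B\zeta\|_F\le\|G\|_{\rm row}|\zeta|$ and $(\mathcal B\zeta)e=\mathrm{diag}(\bar g)\zeta$, where $\bar g$ lists the row means of $G$. Define $Y(\cdot)$ and $X'(\cdot)$ likewise with the same $\Xi$. Primes will denote the quantities belonging to $X'$.

By the induction hypothesis, the conditional means and noise amplitudes of $X'_t$ and $Y_t$ differ by $O_\Prob(\delta)$ in Frobenius norm. The entries of $\Xi$ have variance at most one and are independent of the past. Therefore
\begin{equation}\label{eq:close}
\|X'(0)-Y(0)\|_F=O_\Prob(\delta),\qquad\|G'-G^Y\|_{\rm row}=O_\Prob(\delta/\sqrt n).
\end{equation}
Combine Eqs.~\eqref{eq:op}--\eqref{eq:rows} and \eqref{eq:close} with $|\zeta|=O_\Prob(\sqrt n)$. We obtain a variable $A=O_\Prob(1)$, determined by the past and $\Xi$, such that
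\begin{gather*}
\|X(0)-m_tn\,ee^\top\|\le A\sqrt n,\qquad \|X'(0)-X(0)\|_F\le A\delta\sqrt n,\\
|(X'(0)-X(0))e|\le A\delta,\qquad\|G'-G\|_{\rm row}\le A\delta/\sqrt n .
\end{gather*}

\emph{Step 4: matching the profiles.} Condition on the past and $\Xi$. Constants $C_A$ may depend on $A$. We take $n$ large in terms of $A$; on the remaining event, whose probability vanishes, $X'_t$ uses the same noise as $X_t$. Put $\Psi=W\circ X$ and $\Psi'=W\circ X'$.

On the ball $|\zeta|\le3\sqrt n$, both $X(\zeta)$ and $X'(\zeta)$ lie within $C_A\sqrt n$ of $m_tn\,ee^\top$. On the segment between them, Lemma~\ref{lem:svd} gives $|DW[d]-de|\le C_A\|d\|/\sqrt n$. Their difference $d$ satisfies $\|d\|_F\le C_A\delta\sqrt n$ and $|de|\le C_A\delta$. It follows that, on this ball,
\[
|\Psi'-\Psi|\le C_A\delta,\qquad
\|D\Psi'-D\Psi\|\le\frac{C_A\delta}{\sqrt n},\qquad
\|D\Psi'-\mathrm{diag}(\bar g')\|\le\frac{C_A}{\sqrt n},\qquad
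\|D^2\Psi'\|\le\frac{C}{n}.
\]
The entries of $\bar g'$ are bounded below by a positive constant. For $|\zeta|\le2\sqrt n$, the map
\[
\rho\mapsto\rho-\mathrm{diag}(\bar g')^{-1}\big[\Psi'(\zeta+\rho)-\Psi(\zeta)\big]
\]
is therefore a contraction of the unit ball. Its fixed point $\rho(\zeta)$ satisfies $\Psi'(\zeta+\rho)=\Psi(\zeta)$ and $|\rho|\le C_A\delta$. Implicit differentiation gives
\[
D\rho=D\Psi'(\zeta+\rho)^{-1}\big[D\Psi(\zeta)-D\Psi'(\zeta+\rho)\big],\qquad\|D\rho\|\le C_A\delta/\sqrt n .
\]
Extend $\rho$ to $\mathbb R^n$ by composing it with the projection onto the ball of radius $2\sqrt n$. By Lemma~\ref{lem:gauss} and maximal coupling, there is a standard normal $\zeta'$ that equals $\zeta+\rho(\zeta)$ with conditional probability at least $1-C_A\delta$. Set $X'_t=X'(\zeta')$.

Given the past, $\Xi+\zeta'e^\top$ is a standard normal matrix, so $X'$ has the law of the $\theta'$ lattice. Since $\Prob(|\zeta|>2\sqrt n)\to0$, the profiles agree with probability tending to one. Finally,
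\[
X'_t-Y_t=X'(0)-Y(0)+(\mathcal B'-\mathcal B^Y)\zeta+\mathcal B'(\zeta'-\zeta),
\]
and each term is $O_\Prob(\delta)$ in Frobenius norm. This proves Eq.~\eqref{eq:ind}. After $T$ steps we have the required coupling.

\emph{Step 5: genericity.} Consider the rule $\theta_0=(0,1,1)$. For it,
\[
Dm_{t+1}[h]=\E\,(\alpha+c_t\beta)(z_t(0)),
\]
and for $t\ge1$ the central value of $z_t(0)$ is a clipped $\cN(c_{t-1},1)$ variable. Restrict to perturbations $(\alpha,\beta,0)$ that depend only on the central value. Suppose that $\sum_{t\ge0}u_t\,Dm_{t+1}=0$ on them. Taking $\alpha=-c_0\beta$ gives $\sum_{t\ge1}u_t(c_t-c_0)\,\E\beta(z_t(0))=0$ for all $\beta$. Gaussian densities with distinct means are linearly independent on any interval, so $u_t=0$ for $t\ge1$. Taking $\alpha=1$ and $\beta=0$ then gives $u_0=0$. There are thus such perturbations $h_1,\dots,h_{T_f}$ with $\det(Dm_t[h_l])\ne0$ at $\theta_0$.

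This determinant is continuous in the rule. It is also real analytic along the segment from $\theta_0$ to any rule, because its entries are cone integrals of Gaussian densities whose variances stay positive. It therefore has finitely many zeros on each such segment, and is nonzero on an open dense set. The segment to a reaction--diffusion rule stays in that class, so the same conclusion holds there.

Where the determinant is nonzero, $Dm_1,\dots,Dm_{T_f}$ are linearly independent on the span of the $h_l$. Since $D\tau_\infty=-[(1-\lambda)Dm_j+\lambda Dm_{j+1}]/\kappa$ with $j>T$, the rule is nondegenerate, and $h$ can be taken in that span. \qed

\end{document}
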